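\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Finite Size Effect in Persistence in Subdiffusive Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confinement cuts off the persistence probability of a Brownian walker by an
exponential scaling function. We determine the tail of this function for
fractional Brownian motion with any Hurst exponent $H<1/2$. In a reflecting box
the tail is exponential, with exactly the rate that absorbing walls would give.
In a trap with restoring force $|x|^m$, $m\ge1$, it is faster than any
exponential: its logarithm is asymptotic to $-Cu^{\beta}$, where $u$ is the
scaled time and $\beta=1+(1-2H)/(1+2mH)$. The harmonic trap has
$\beta=2/(1+2H)$. We obtain $C$ from a convex variational problem and show that
the surviving walkers are squeezed against the origin. The results are proved
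uniformly as the starting point approaches the origin.
\end{abstract}
\maketitle

The persistence probability of a fluctuating quantity is the probability that it
keeps its sign up to time $t$. In an infinite system it often decays as
$t^{-\theta}$, and the exponent $\theta$ is sensitive to the whole history of the
motion \cite{bms}. A standard walker with memory is fractional Brownian motion,
the centred Gaussian process with $B_0=0$ and $\av{(B_t-B_s)^2}=|t-s|^{2H}$. It
has $\theta=1-H$ \cite{molchan}, a result that has recently been sharpened
\cite{monch,sharp}. The subdiffusive range $H<1/2$ includes the motion of a
monomer in a Rouse chain and of a tracer in a single file, both with $H=1/4$.

In a system of size $L$ the power law is cut off. Chakraborty and Bhattacharjee
\cite{cb} studied the Brownian walker, $H=1/2$, in a reflecting box and in a
harmonic trap. In both they found the form $t^{-\theta}f(t/L^z)$, with $z=2$ and
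an exponentially decaying $f$, in line with the general arguments of Redner
\cite{redner}. For a Markov process the exponential comes from the lowest
eigenvalue of a diffusion operator. A walker with memory has no such description,
and we ask what becomes of $f$.

For confined fractional Brownian motion there is work on mean first passage times
\cite{guerin} and on stationary distributions \cite{gugg,meerson}, and simulations
of escape from a well were found to give an exponential law \cite{sliu}. With two
absorbing walls the decay is exponential, by the theorem of Li and Linde
\cite{lilinde}. In a harmonic trap the stationary position is Gaussian, with
spectral density of order $|\lambda|^{1-2H}$ at low frequency. For $H>1/2$ the
sharp logarithmic asymptotics of its persistence then follows from the work of
Feldheim, Feldheim and Muirhead \cite{ffm}. For $H<1/2$, Feldheim, Feldheim and
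Nitzan \cite{ffn} give the upper bound $e^{-ct\ln t}$, with no matching lower
bound. They also show that roughness of the paths lowers persistence further, for
spectra that vanish faster than this one. Reflecting walls and anharmonic traps
make the position non-Gaussian, and these theorems do not apply to them.

In the present work we treat all $0<H<1/2$. The walker starts at $x_0>0$ and is
followed until it reaches the origin. In the box $[-L,L]$ only the upper wall
then matters, and the reflected path is
\begin{equation}\label{box}
x_t=x_0+B_t-R_t,\qquad R_t=\max_{s\le t}\,(x_0+B_s-L)_+ .
\end{equation}
In the trap the equation of motion is
\begin{equation}\label{trap}
dx=-L^{1-m-1/H}\,x^m\,dt+dB,\qquad 1\le m<\infty ,
\end{equation}
with $m=1$ the harmonic case. Let $P(t,L)$ be the probability that $x>0$ on
$[0,t]$, and $P_\infty(t)$ the same probability for the free walker $x_0+B$. By
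self-similarity,
\begin{equation}
P(t,L)=P_\infty(t)\,f(u,x_0/L),\qquad u=t/L^{z},\quad z=1/H .
\end{equation}
We prove that, uniformly in $0<x_0\le L/2$, one has $f\to1$ as $u\to0$, while as
$u\to\infty$
\begin{align}
-\ln f&\simeq 2^{1/H}\kappa\,u &&\text{in the box},\label{resbox}\\
-\ln f&\simeq C\,u^{\beta},\qquad \beta=1+\frac{1-2H}{1+2mH},
&&\text{in the trap}.\label{restrap}
\end{align}
Here $\simeq$ means that the ratio tends to one. Because of the uniformity, the
results cover the scaling regime $x_0\ll L$ of Ref.~\cite{cb}.

The number $\kappa\in(0,\infty)$ is the small ball constant of
Ref.~\cite{lilinde}, for which
\begin{equation}\label{kappa}
-\ln\Pr\Big(\max_{[0,n]}|B|\le v\Big)\simeq\kappa\,n\,v^{-1/H}\qquad(n\to\infty).
\end{equation}
Thus Eq.~(\ref{resbox}) is the rate for a strip of width $L$ with both walls
absorbing. The corresponding statement is false for Brownian motion, where the
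reflecting wall lowers the rate by a factor of four.

To specify $C$, define for a path $w$ on an interval $I$
\begin{equation}\label{K}
N_I(w)=\Big[\frac1{|I|}\int_I\big(w-\min_Iw\big)^m\Big]^{1/m},\qquad
K=-\lim_{n\to\infty}\frac1n\ln\Pr\big(N_{[0,n]}(B)\le1\big).
\end{equation}
Limits of this type are known for symmetric seminorms \cite{ls}. The functional
$N$ is not symmetric, and we shall prove that $K$ exists and lies in
$(0,\infty)$. Then
\begin{equation}\label{C}
C=\inf_\mu J(\mu),\qquad
J(\mu)=\frac12\|h_\mu\|^2+K\int_0^1\mu^{-1/(mH)},\qquad h_\mu(s)=\int_0^s\mu ,
\end{equation}
where $\mu$ runs over the positive functions in $L^2(0,1)$ and $\|\cdot\|$ is the
Cameron--Martin norm of $B$. The inequality $\|h_\mu\|\ge h_\mu(1)$ with Jensen's
inequality bounds $C$ below, and constant $\mu$ bounds it above:
\begin{equation}
C_0\le C\le c_H^{1/(1+2mH)}C_0,\qquad
C_0=\Big(\frac12+mH\Big)\Big(\frac K{mH}\Big)^{2mH/(1+2mH)} .
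\end{equation}
Here $c_H=\Gamma(\frac32-H)/[2H\,\Gamma(3-2H)\Gamma(H+\frac12)]$ is the squared
norm of the function $s$ on $[0,1]$ \cite{nvv}. For the harmonic trap at $H=1/4$
we have $\beta=4/3$, and the two bounds differ by less than eight percent.

The exponent can be guessed as follows. A walker that stays at height
$\varepsilon$ for a time $u$ pays a confinement cost $u\varepsilon^{-1/H}$. The
noise must also cancel the mean force $\varepsilon^m$, at a cost
$\varepsilon^{2m}u^{2-2H}$. The two costs balance at $u^\beta$. A similar balance
governs the exit from a parabolic domain \cite{al}, where the costs are paid by
independent coordinates. Here one path pays both, and the proof has to separate
them. We first collect the Gaussian tools and control the start near the origin,
and then treat the box and the trap. From now on $L=1$. The letter $c$ denotes
positive constants that do not depend on $u$ or on the starting point.

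We use the following standard facts about a centred Gaussian measure \cite{bog}.
It is log-concave, and remains so when conditioned on a convex set. The
probability of a symmetric convex set cannot increase under a translation, or when
an independent process is added (Anderson's inequality). Symmetric convex events
are positively correlated \cite{royen}. For a Gaussian vector $Z$, a convex event
$A$ and a convex function $\phi$, Harg\'e's inequality \cite{harge} states that
\begin{equation}\label{harge}
\big\langle\phi(Z-\av{Z|A})\,\big|\,A\big\rangle\le\av{\phi(Z)} .
\end{equation}

If $G$ is a linear functional of $B$ and $k(t)=\av{GB_t}$, then
$\|k\|^2=\av{G^2}$, and $B+k$ has density $e^{G-\|k\|^2/2}$ with respect to $B$
(the Cameron--Martin formula). If $k$ vanishes on an initial time interval, $G$ is
independent of the path there. The formula then also holds for the law
$\Pr{}'$ conditioned on an event in that interval. H\"older's inequality, with the
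exponent optimized, gives for every set of paths $E$
\begin{equation}\label{shift}
\sqrt{-\ln\Pr{}'(B\in E)}\le\sqrt{-\ln\Pr{}'(B+k\in E)}+\|k\|/\sqrt2 .
\end{equation}
On the whole line $\|k\|^2$ is a multiple of
$\int|\lambda|^{2H-1}|\widehat{k'}(\lambda)|^2d\lambda$, and on an interval it is
the minimum over extensions. In terms of $L^p$ norms, therefore,
\begin{equation}\label{norms}
\|k\|^2\le c\big(\|k'\|_1^2+\|k'\|_2^2\big),\qquad
\|k\|^2\le c\,\|k\|_2^{1-2H}\|k'\|_2^{1+2H}.
\end{equation}

In place of the Markov property we use Takenaka's representation \cite{takenaka}.
Let $W$ be white noise on the set of intervals $I=[r,r']$, with intensity
$H(1-2H)(r'-r)^{2H-2}dr\,dr'$. The intervals containing exactly one of $s,t$ have
total mass $|t-s|^{2H}$, so we may take
\begin{equation}\label{rep}
B_t=\int\big(1_{t\in I}-1_{0\in I}\big)\,W(dI).
\end{equation}
Cut the positive time axis into blocks of lengths $n_j$ by a grid starting at $0$.
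Write $B=X+Y$, where $Y$ comes from the intervals that contain a grid point. The
restrictions of $X$ to different blocks are independent of each other and of $Y$.
On a block of length $n$, $X$ is a copy of a process $X^n$, and $X^n_{ns}$ has the
law of $n^HX^1_s$.

The remainder $Y$ is cheap to suppress. Indeed $Y_t$ is the noise of its intervals
with left end in $(0,t]$, minus the noise of those with right end in $[0,t)$. Each
term is a Brownian motion whose clock advances by $n_j^{2H}/2$ over block $j$. A
Brownian motion stays in $[-d,d]$ for a time $T$ with probability at least
$e^{-\pi^2T/8d^2}$. Positive correlation then gives, over any initial run of blocks,
\begin{equation}\label{Y}
\Pr(\max|Y|\le\delta)\ge\exp\Big(-\frac{\pi^2}{2\delta^2}\sum_jn_j^{2H}\Big).
\end{equation}
Since $2H<1$, the cost per unit time tends to zero for long blocks.

We now control the start. For $a>0$ let $A_\tau$ be the event that $a+B>0$ on
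$[0,\tau]$. For every centred variable $Z$ jointly Gaussian with $B$, we claim that
\begin{equation}\label{mean}
|\av{ZB_s}|\le b\,s^{2H}\ \text{ on }[0,\tau]
\quad\Longrightarrow\quad|\av{Z|A_\tau}|\le c\,b\,\tau^H ,
\end{equation}
with $c$ depending only on $H$. Bounds of this kind, and the use of
Eq.~(\ref{harge}) and of local estimates on the wall to obtain them, are found in
Refs.~\cite{monch,sharp}. We include a short proof.

For a finite set $S\subset(0,\tau]$ put
$\Phi(w)=\ln\Pr(a+B_s+w_s\ge0,\ s\in S)$, and let $A^S$ be this event at $w=0$.
The function $\Phi$ is smooth and concave, and $\nu_s=\partial\Phi/\partial w_s$
at $w=0$ is nonnegative. Differentiating the Cameron--Martin formula gives
$\av{Z|A^S}=\sum_s\nu_s\av{ZB_s}$. For $s,t\ge0$,
\begin{equation}\label{cov}
\tfrac12\min(s,t)^{2H}\le\av{B_sB_t}\le s^{2H}.
\end{equation}
Let $I=(r/2,r]$ and $\nu(I)=\sum_{s\in I}\nu_s$. By Eq.~(\ref{cov}), the
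conditional mean of $B$ is at least $cr^{2H}\nu(I)$ throughout $I$. By
Eq.~(\ref{harge}), the largest deviation from that mean on $I$ has conditional
expectation $O(r^H)$. If $r^H\nu(I)$ exceeds a suitable constant, it follows that
$\Pr(B\ge r^H\text{ on }I\,|\,A^S)\ge1/2$. Concavity then gives
\[
-\ln2\le\Phi(-r^H1_I)-\Phi(0)\le-r^H\nu(I).
\]
In either case $\nu(I)\le cr^{-H}$. Summing over dyadic intervals yields
$\sum_s\nu_ss^{2H}\le c\tau^H$. We let $S$ increase to a dense set. As the minimum
of $B$ has no atom at $-a$, this proves Eq.~(\ref{mean}).

Three consequences will be needed. First, for $Z$ as in Eq.~(\ref{mean}),
Eq.~(\ref{harge}) gives
\begin{equation}\label{subg}
\av{e^Z|A_\tau}\le\exp\big(cb\tau^H+\tfrac12\av{Z^2}\big),
\end{equation}
so $Z$ keeps its Gaussian tail bound, up to a shift by $cb\tau^H$.

Second, let $U$ be the part of Eq.~(\ref{rep}) coming from intervals with an
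endpoint in $[0,\tau]$, and let $V=B-U$. Then $V$ is independent of $U$ and
vanishes on $[0,\tau]$. After time $\tau$, $U-U_\tau$ is a Brownian motion with
total clock $\tau^{2H}/2$. For $s\le\tau$ we have $\av{U_tB_s}=\av{B_tB_s}$, so
Eqs.~(\ref{harge}), (\ref{mean}) and (\ref{cov}) give
$\av{\sup_t|U_t|\,|A_\tau}\le c\tau^H$. The shift $k(s)=s$ on $[0,\tau]$ has
squared norm $c_H\tau^{2-2H}$, and its functional satisfies Eq.~(\ref{mean}) with
$b=\tau^{1-2H}$. By the Cameron--Martin formula and Jensen's inequality,
$a+B_s>s$ holds on $[0,\tau]$ with probability at least
$(1-c\tau^{1-H})\Pr(A_\tau)$ when $\tau\le1$. Hence, for $\tau,\rho\le1$,
\begin{equation}\label{start}
\Pr(S_{\tau,\rho})\ge\Big(1-\frac{c\tau^H}{\rho}\Big)\Pr(A_\tau),\qquad
S_{\tau,\rho}=\Big\{a+B_s>s\text{ on }[0,\tau],\ \sup_{t\ge0}|U_t|<\rho\Big\}.
\end{equation}

Third, take $a=x_0\le1/2$, $\tau=u$ and $\rho=1/2$ in Eq.~(\ref{start}). On this
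event the walker stays below $1$, so it does not touch the wall of the box, and
the force in the trap is less than $1$. It therefore survives, and
$f\ge1-cu^H$. Also $f\le1$, because $x\le x_0+B$ while $x>0$. This proves that
$f\to1$ uniformly as $u\to0$.

For large $u$ we shall compare $P$ with $\Pr(A_1)$. The covariance of $B$ is
nonnegative, so Slepian's inequality gives
$\Pr(A_{2\tau})\ge\Pr(B>0\text{ on }[1,2])\Pr(A_\tau)$. Thus
\begin{equation}\label{double}
\Pr(A_{2\tau})\ge c\Pr(A_\tau),\qquad
\ln P_\infty(u)=\ln\Pr(A_1)+O(\ln u)\quad\text{for }a=x_0 ,
\end{equation}
uniformly in the starting point.

We first consider the box. A surviving path has $R_u\le1+B_u$. Fix
$\gamma\in(H+\frac12,1)$. By Eq.~(\ref{subg}), given $A_1$ the event
$1+B_u>u^\gamma$ has probability at most $\exp(-cu^{2\gamma-2H})$ for large $u$.
This is smaller than any exponential, so we may assume $R_u\le u^\gamma$.

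Use blocks of a fixed length $n\ge1$. The term $R$ increases by more than $\delta$
on at most $u^\gamma/\delta$ blocks, and there are $e^{o(u)}$ ways to choose these
blocks. Fix one choice. On every other block, with left end $t_j$, survival implies
\[
0<x_{t_j}+B_t-B_{t_j}\le1+\delta .
\]
Condition on $Y$ and on $X$ in the earlier blocks, which fixes $x_{t_j}$. By
Anderson's inequality the displayed event has conditional probability at most
\[
\Pr\Big(\max|X^n|\le\frac{1+\delta}2\Big)
\le\frac{\Pr(\max_{[0,n]}|B|\le\frac12+\delta)}{\Pr(\max_{[0,n]}|Y|\le\delta/2)}
\le\exp\Big[-\kappa n\big(\tfrac12+\delta\big)^{-1/H}+o(n)\Big],
\]
where we used Eqs.~(\ref{kappa}) and (\ref{Y}). We multiply these bounds, leaving
out the first block, which supplies the factor $\Pr(A_1)$. Letting $u\to\infty$,
then $n\to\infty$, then $\delta\to0$, we obtain
$\liminf(-u^{-1}\ln f)\ge2^{1/H}\kappa$.

For the reverse bound fix $\rho<1/4$, and take $\tau$ so small that the prefactor
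in Eq.~(\ref{start}) exceeds $1/2$. Lowering the starting point can only reduce
survival, so start from $a=\min(x_0,\rho)$. Put
$\Pr{}'=\Pr(\,\cdot\,|A_{\tau/2})$. Then
\begin{equation}\label{prime}
\Pr{}'(S_{\tau,\rho})\ge c,\qquad \Pr(A_{\tau/2})\ge cP_\infty(u).
\end{equation}
The first bound follows from Eq.~(\ref{double}). The second is immediate both for
$a=x_0$ and for $a=\rho$. Let $k$ vanish up to time $\tau/2$, rise linearly to
$1/2$ at time $\tau$, and then stay constant. Its norm is bounded, by
Eq.~(\ref{norms}). On $S_{\tau,\rho}\cap\{\max_{[0,u]}|V|\le\frac12-2\rho\}$ the
path $a+B+k$ stays in $(0,1)$. By independence and Anderson's inequality, the
$\Pr{}'$-probability of this event is at least
$c\Pr(\max_{[0,u]}|B|\le\frac12-2\rho)$. Equation~(\ref{shift}) removes $k$ at a
cost $e^{o(u)}$. Letting $\rho\to0$ completes the proof of Eq.~(\ref{resbox}).

We next consider the trap. Put $M=u^\beta$ and $\varepsilon=(u/M)^H$, and measure
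lengths in units of $\varepsilon$ and times in units of $\varepsilon^{1/H}$. The
value of $\beta$ is such that $y=x/\varepsilon$ obeys
\begin{equation}\label{micro}
dy=-\alpha\,y^m\,ds+dB,\qquad0\le s\le M,\qquad
\alpha=\varepsilon^{m-1+1/H}=M^{H-1/2}\to0 ,
\end{equation}
where $B$ again denotes a standard fractional Brownian motion.

On one block, the rest of the noise acts as an unknown shift of $X$. We therefore
define
\begin{equation}\label{q}
q_n(v)=\sup_g\Pr\big(N_{[0,n]}(X^n+g)\le v\big),\qquad
K_*=\liminf_{n\to\infty}\Big(-\frac1n\ln q_n(1)\Big),
\end{equation}
with the supremum over continuous $g$. Scaling gives $q_n(v)=q_{nv^{-1/H}}(1)$.
Conditioning on $Y$ gives $\Pr(N_{[0,n]}(B)\le1)\le q_n(1)$, so that
$K_*\le2^{1/H}\kappa<\infty$.

The main step is to show that the rate $K_*$ can be achieved with no shift at
all. Let $\mu$ be a positive step function on $[0,1]$. Let $E$ be the set of
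measurable paths $w$ on $[0,M]$ such that, for all $s\le t$,
\begin{equation}\label{E}
\min(s,\tau)\le w(s)\le D,\qquad \int_s^tw^m\le\int_s^t\mu(r/M)\,dr+D .
\end{equation}
This set is convex, since $m\ge1$, and closed under uniform limits. We claim that
for every $\eta>0$ there are $\rho,\tau,D$ such that, for all large $M$ and all
$0<a\le\rho$,
\begin{equation}\label{conf}
\Pr{}'(a+B\in E)\ge\exp\Big[-M\Big(K_*\int_0^1\mu^{-1/(mH)}+\eta\Big)\Big],
\end{equation}
where $\Pr{}'=\Pr(\,\cdot\,|A_{\tau/2})$ as before.

To prove this fix a small $\delta$. Choose a large $n$ and a function $g$ with
$\Pr(N(X^n+g)\le1)\ge e^{-n(K_*+\delta)}$. We may also require $\max|X^n|\le n$,
because this fails with probability at most $\exp(-cn^{2-2H})$. The minimum of
$X^n+g$ then lies in one of $O(n/\delta)$ intervals of length $\delta$. We select
the most likely one and add a constant to $g$ to move it to $[3\delta,4\delta]$.
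The event
\begin{equation}\label{block}
\max|X^n|\le n,\qquad X^n+g\ge3\delta,\qquad
\Big[\frac1n\int_0^n(X^n+g)^m\Big]^{1/m}\le1+4\delta
\end{equation}
then has probability at least $e^{-n(K_*+2\delta)}$.

Put $v=\mu^{1/m}/(1+7\delta)$ and $\rho=\delta\min v$. Choose $\tau\le\rho$ so
small that $\Pr{}'(S_{\tau,\rho})\ge c$. Cover $[\tau,M]$ by consecutive blocks,
the block starting at $s$ having length $n\,v(s/M)^{1/H}$. Their number is
$(M/n)(\int v^{-1/H}+o(1))$. Let $\tilde g$ equal $4\rho$ to the left of $\tau$,
and on each block let it be a copy of $g$, rescaled by $v$ in space and by
$v^{1/H}$ in time. Fix a large $\sigma$. For $0\le\xi\le\sigma$ set
$g_\xi(s)=\tilde g(s-\xi)$ when $s>\tau$. On $[0,\tau]$ let $g_\xi$ vanish up to
$\tau/2$ and then rise linearly to $4\rho$.

For each $\xi$ use the grid made of $[0,\tau]$, $[\tau,\tau+\xi]$ and the above
blocks translated by $\xi$. After time $\tau$ we have $B=U+X+Y'$ with independent
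terms. Here $Y'$ is $Y$ without the intervals already used in $U$, and it also
obeys Eq.~(\ref{Y}). Impose the following independent events: $S_{\tau,\rho}$, the
bound $|X|\le\rho$ on $[\tau,\tau+\xi]$, the rescaled event (\ref{block}) on each
translated block, and $|Y'|\le\rho$ on $[0,M]$. The first two have
$\Pr{}'$-probability bounded below, uniformly in $a,\xi,M$. The last has
probability at least $\exp[-cMn^{2H-1}/\rho^2-O(1)]$, with $c$ independent of $n$.
For large $n$ and then large $M$, their joint probability is therefore at least
\[
p_M=\exp\Big[-M\Big((K_*+2\delta)\int_0^1v^{-1/H}+\delta\Big)\Big].
\]
On these events $w=a+B+g_\xi$ is bounded. It is at least $s$ on $[0,\tau]$ and at
least $\rho$ afterwards. Since $|a+U+Y'|\le3\rho$, the mean of $w^m$ on each
translated block is at most $[(1+7\delta)v]^m$, the value of $\mu$ assigned to
that block. Incomplete blocks, the initial stretch and the finitely many jumps of
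$\mu$ cause bounded errors in Eq.~(\ref{E}). So for a suitable $D$, independent of
$a,\xi,M$, we have $\Pr{}'(a+B+g_\xi\in E)\ge p_M$ for every $\xi$.

We now smooth the shift by convexity, a device used for Gaussian persistence in
Ref.~\cite{ffm}. As $\Pr{}'$ is log-concave and $E$ is convex, the same bound
holds for every finite average of the $g_\xi$. The function $\tilde g$ is
piecewise continuous, so the Riemann sums of
$\bar g=\sigma^{-1}\int_0^\sigma g_\xi\,d\xi$ converge uniformly. Since $E$ is
closed, $\Pr{}'(a+B+\bar g\in E)\ge p_M$.

The function $\bar g$ is continuous and vanishes on $[0,\tau/2]$. After time
$\tau$ it is bounded by $\max|\tilde g|$ and has slope at most
$2\max|\tilde g|/\sigma$. Apply the first bound of Eq.~(\ref{norms}) to the
initial ramp, continued as a constant. Apply the second to the remainder,
continued linearly to zero on $[M,M+\sigma]$. This gives
$\|\bar g\|^2\le cM\sigma^{-1-2H}+O(1)$, with $c$ independent of $\sigma$. For
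small $\delta$ and large $\sigma$, Eq.~(\ref{shift}) now proves Eq.~(\ref{conf}).

This also identifies $K$. For a constant $\mu<1$ and large $M$, every continuous
$w\in E$ has $N_{[0,M]}(w)\le1$. Letting $\mu\to1$ in Eq.~(\ref{conf}), and
recalling that $\Pr(N_{[0,n]}(B)\le1)\le q_n(1)$, we see that the limit in
Eq.~(\ref{K}) exists and equals $K_*$. For its positivity, note that
$nN_{[0,n]}^m\ge\sum_{j=1}^nN_{[j-1,j]}^m$ for integer $n$. Using unit blocks and
conditioning on $Y$,
\[
\Pr\big(N_{[0,n]}(B)\le v\big)\le e^{nv^m}\zeta^n,\qquad
\zeta=\sup_g\big\langle e^{-N(X^1+g)^m}\big\rangle .
\]
Here $\zeta<1$, because $N_{[0,1]}(w)\ge|\int_0^1w\cos2\pi s\,ds|$ and
$\int_0^1X^1\cos2\pi s\,ds$ is a nondegenerate Gaussian variable. A small $v$ then
gives $K>0$.

It remains to supply the drift that cancels the force. Let
$a=\min(x_0/\varepsilon,\rho)$. Let $h$ vanish on $[0,\tau]$ and have slope
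$\alpha\mu(s/M)$ afterwards, so that $\|h\|^2=M(\|h_\mu\|^2+o(1))$ by scaling and
Eq.~(\ref{norms}). Suppose that $w=a+B-h\in E$. The difference $d=y-w$ has
$d(0)\ge0$ and $d'=h'-\alpha y^m$. Whenever $d<0<y$ we have $d'\ge h'-\alpha w^m$.
Integrating from the last time at which $d\ge0$, and using Eq.~(\ref{E}), we find
\[
d(s)\ge-\alpha D^m\min(s,\tau)-\alpha D\,1_{s>\tau}
\]
up to the first zero of $y$. For large $M$ and $s>0$ the right side exceeds
$-\min(s,\tau)$. Hence $y$ has no zero, and the walker survives.

Let $G_h$ be the functional that generates $h$. Then
\[
\Pr{}'(a+B-h\in E)=e^{-\|h\|^2/2}\,
\big\langle e^{-G_h}\,1_{a+B\in E}\,\big|\,A_{\tau/2}\big\rangle .
\]
For any $\eta'>0$ there is a step function $\psi$ on $[0,1]$, independent of $M$,
for which
\begin{equation}\label{G}
G=\alpha^{-1}\int_0^M\psi(s/M)\,dB_s
\end{equation}
satisfies $\av{(G_h-G)^2}\le\eta'M$ for large $M$. This is the density of finite
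combinations of values of $B$ among linear functionals. On $\{a+B\in E\}$ the path
is bounded, so $G=O(\alpha^{-1})=o(M)$. The variable $G_h-G$ satisfies
Eq.~(\ref{mean}) on $[0,\tau/2]$ with $b=O(\alpha^{-1})$. By Eq.~(\ref{subg}),
$\Pr{}'(G_h-G>\eta M)\le\exp(-\eta^2M/3\eta')$ for large $M$. For small $\eta'$
this is negligible against Eq.~(\ref{conf}). The second bound of Eq.~(\ref{prime})
holds in the present units too, and we conclude that
$f\ge\exp[-M(J(\mu)+3\eta)]$ for large $M$.

Step functions suffice in Eq.~(\ref{C}). Indeed, replacing $\mu$ by its averages
on a fine partition does not increase the second term of $J$, and the first term
is continuous in $L^2$. We have therefore shown, uniformly in $x_0$, that
\begin{equation}\label{lower}
\limsup\,(-M^{-1}\ln f)\le C .
\end{equation}

For the opposite bound we need the dual form of $C$. By Eq.~(\ref{rep}), for
$\psi$ vanishing outside $[0,1]$,
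\[
Q(\psi)=\Big\langle\Big(\int\psi\,dB\Big)^2\Big\rangle
=H(1-2H)\iint_{r<r'}\frac{[\psi(r)-\psi(r')]^2}{(r'-r)^{2-2H}}\,dr\,dr' .
\]
This is the squared Sobolev norm of order $\frac12-H$, and
$\frac12\|h_\mu\|^2$ is the convex conjugate of $\frac12Q$ on $L^2(0,1)$. Both
terms of $J$ are convex and the first is continuous, so Fenchel's duality theorem
\cite{et} gives
\begin{equation}\label{dual}
C=\sup_{\psi\ge0}\Big[\int_0^1{\cal E}(\psi)-\frac12Q(\psi)\Big],\qquad
{\cal E}(\psi)=\inf_{v>0}\big(Kv^{-1/H}+\psi v^m\big)\propto\psi^{1/(1+mH)} .
\end{equation}
The Sobolev order is below $1/2$, so nonnegative step functions are dense among
nonnegative functions, and they suffice here as well.

Fix such a step function $\psi$ and define $G$ by Eq.~(\ref{G}), so that
$\av{G^2}=MQ(\psi)$. The equation of motion gives
\begin{equation}\label{ident}
G=\int_0^M\psi(s/M)\,y^m\,ds+\Lambda\int_0^u\psi(t/u)\,dx_t,\qquad
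\Lambda=\frac1{\alpha\varepsilon}=\sqrt M\,u^{-H}.
\end{equation}
The last integral involves $x$ at a fixed number of times. We bound it in the
original units, in which $A_1$ is now understood, with $a=x_0$. Since
$x^m\ge x-1$, a surviving path obeys $x_t\le1+O_t$, where
\[
O_t=\int_0^te^{-(t-s)}dB_s=e^{-t}B_t+\int_0^te^{-(t-s)}(B_t-B_s)\,ds .
\]
This variable has bounded variance and satisfies Eq.~(\ref{mean}) with $b=1$.
Given $A_1$, it exceeds $\sqrt M u^{H/2}$ at one of those times with probability
at most $\exp(-cMu^H)$. We discard this negligible event. The last term of
Eq.~(\ref{ident}) is then $o(M)$.

Cut $[0,M]$ into blocks of a fixed length $n$. Let $F_j$ be the mean of $y^m$ on
block $j$, and $N_j$ the functional $N$ of that block. For $s,t$ in the block,
survival implies $B_t-B_s\le y_t+\alpha nF_j$. Hence
$N_j(B)\le F_j^{1/m}+\alpha nF_j$. As $\alpha\to0$, it follows for any fixed $D$
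that $F_j\ge\min(N_j(B),D)^m-o(1)$, uniformly in $j$.

Keep only the blocks on which $\psi(s/M)$ is a constant $\psi_j$ and which do not
meet $[0,M/u]$, the interval that determines $A_1$. The omitted length is $o(M)$.
By Eq.~(\ref{ident}), survival implies $A_1$ and
\[
G\ge\Sigma(B)-o(M),\qquad \Sigma(B)=\sum_jn\psi_j\min(N_j(B),D)^m .
\]
Its probability is thus at most $e^{o(M)}\av{e^{G-\Sigma(B)}1_{A_1}}$. The factor
$e^G$ shifts $B$ by a deterministic function. After this shift, condition on $Y$
and on $X$ in the omitted blocks. This determines the shifted event $A_1$ and
leaves the kept blocks independent. Therefore
\begin{equation}\label{prod}
\av{e^{G-\Sigma(B)}1_{A_1}}\le\av{e^G1_{A_1}}\prod_j\Omega_n(\psi_j),\qquad
\Omega_n(\psi)=\sup_g\Big\langle e^{-n\psi\min(N(X^n+g),D)^m}\Big\rangle .
\end{equation}
Equation~(\ref{subg}) with $b=O(\Lambda)$ bounds the first factor by
$\Pr(A_1)e^{MQ(\psi)/2+o(M)}$. Splitting the range of $N$ into steps of size
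$\delta$, with $D/\delta$ an integer, gives
\[
\Omega_n(\psi)\le e^{-n\psi D^m}
+\sum_{i=1}^{D/\delta}q_n(i\delta)\,e^{-n\psi(i-1)^m\delta^m}.
\]
By Eq.~(\ref{q}), $q_n(v)\le\exp[-nKv^{-1/H}+o(n)]$. Choose $D$ large, $\delta$
small and $n$ large, in that order. Then
$\Omega_n(\psi_j)\le e^{-n({\cal E}(\psi_j)-\eta)}$ for each of the finitely many
values $\psi_j$. Inserting this in Eq.~(\ref{prod}) and using Eq.~(\ref{double}),
we obtain
\[
\liminf\,(-M^{-1}\ln f)\ge\int_0^1{\cal E}(\psi)-\frac12Q(\psi),
\]
uniformly in $x_0$. Together with Eqs.~(\ref{dual}) and (\ref{lower}), this proves
Eq.~(\ref{restrap}).

Finally we give two consequences of the proof. The first concerns the surviving
paths. Convexity gives
$\|h_\mu-h_{\mu'}\|^2\le4[J(\mu)+J(\mu')-2C]$. Along minimizing sequences
$h_\mu$ therefore converges to a single function $h_*$, and
$J(\mu)\ge C+\frac14\|h_\mu-h_*\|^2$. By Jensen's inequality $h_*(s)>0$ for $s>0$.
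Conditioned on survival up to time $u$, for each $0<s\le1$,
\begin{equation}\label{profile}
\frac1u\int_0^{su}\Big(\frac{x_t}{\varepsilon}\Big)^mdt\longrightarrow h_*(s)
\quad\text{in probability},\qquad \varepsilon=u^{-H(1-2H)/(1+2mH)} .
\end{equation}
To see this, repeat the last argument with $G$ built from
$\psi-\lambda1_{[0,s]}$, discarding the same kind of negligible event. It bounds
the expectation of $\exp(-\lambda\int_0^{sM}y^m)$ over surviving paths by
$P_\infty(u)e^{-MC(\lambda)+o(M)}$. Here, by the same duality and
$|h(s)|\le\|h\|$,
\[
C(\lambda)=\inf_\mu\,[J(\mu)+\lambda h_\mu(s)]\ge C+\lambda h_*(s)-\lambda^2 .
\]
Chebyshev's inequality with small $\lambda$ of either sign gives
Eq.~(\ref{profile}). The longer the walker is required to survive, the closer it
stays to the absorbing point. This is the reverse of the entropic repulsion found
for long-range positive correlations \cite{ffm}.

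The second consequence is that Eq.~(\ref{restrap}) holds, with the same $C$, for
every locally Lipschitz force with $F(x)\ge x^m$ for $x\ge0$ and $F(x)/x^m\to1$ as
$x\to0$. A stronger force can only lower the path, which gives the upper bound on
$f$. The proof of the lower bound uses the force only at heights
$x\le D\varepsilon$, where it is at most $(1+\eta)x^m$, and goes through with $h$
multiplied by $1+\eta$. A quartic stiffening of a harmonic trap thus changes
neither the exponent $2/(1+2H)$ nor the constant.

The box and the harmonic trap, which behave alike for a Brownian walker, have
different persistence laws for every $H<1/2$. We have not evaluated the small
deviation constants $\kappa$ and $K$ in closed form. Nor have we shown that $f$
has a limit as $x_0/L\to0$ at fixed $u$, although by uniformity every limit point
obeys Eq.~(\ref{resbox}) or (\ref{restrap}). The noise here is external, and the
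problem with a memory dependent damping, raised in Ref.~\cite{cb}, is not covered.

\begin{thebibliography}{99}
\bibitem{bms} A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).
\bibitem{molchan} G. M. Molchan, Commun. Math. Phys. {\bf 205}, 97 (1999).
\bibitem{monch} C. M\"onch, {\it Local structure at the maximum and sharp persistence
asymptotics of rough fractional Brownian motion}, arXiv:2607.21374.
\bibitem{sharp} {\it Sharp persistence asymptotics for fractional Brownian motion},
arXiv:2612.33510.
\bibitem{cb} D. Chakraborty and J. K. Bhattacharjee, {\it Finite size effect in
persistence in random walk}, arXiv:cond-mat/0607326.
\bibitem{redner} S. Redner, {\it A Guide to First-Passage Processes}
(Cambridge University Press, 2001).
\bibitem{guerin} T. Gu\'erin, N. Levernier, O. B\'enichou and R. Voituriez,
Nature {\bf 534}, 356 (2016).
\bibitem{gugg} T. Guggenberger, G. Pagnini, T. Vojta and R. Metzler,
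New J. Phys. {\bf 21}, 022002 (2019).
\bibitem{meerson} B. Meerson and P. V. Sasorov, arXiv:2407.08461.
\bibitem{sliu} O. Yu. Sliusarenko, V. Yu. Gonchar, A. V. Chechkin, I. M. Sokolov and
R. Metzler, Phys. Rev. E {\bf 81}, 041119 (2010).
\bibitem{lilinde} W. V. Li and W. Linde, C. R. Acad. Sci. Paris I {\bf 326}, 1329 (1998).
\bibitem{ffm} N. Feldheim, O. Feldheim and S. Muirhead, arXiv:2605.20587.
\bibitem{ffn} N. Feldheim, O. Feldheim and S. Nitzan, Ann. Probab. {\bf 49}, 1067 (2021).
\bibitem{ls} M. Lifshits and T. Simon, Ann. Inst. H. Poincar\'e Probab. Statist.
{\bf 41}, 725 (2005).
\bibitem{nvv} I. Norros, E. Valkeila and J. Virtamo, Bernoulli {\bf 5}, 571 (1999).
\bibitem{al} F. Aurzada and M. Lifshits, {\it The first exit time of fractional
Brownian motion from a parabolic domain}, arXiv:1808.09731.
\bibitem{bog} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical Society, 1998).
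\bibitem{royen} T. Royen, Far East J. Theor. Stat. {\bf 48}, 139 (2014).
\bibitem{harge} G. Harg\'e, Probab. Theory Relat. Fields {\bf 130}, 415 (2004).
\bibitem{takenaka} S. Takenaka, Nagoya Math. J. {\bf 123}, 1 (1991).
\bibitem{et} I. Ekeland and R. Temam, {\it Convex Analysis and Variational Problems}
(North-Holland, 1976).
\end{thebibliography}
\end{document}
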